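\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}

\begin{document}

\title{Bundles of Small Rank and Compact Reduced Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: Instantons on a compact HKT-manifold with
trivial canonical bundle give hyper-K\"ahler manifolds by
reduction. We prove that a compact simply connected manifold
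obtained in this way from bundles of rank $r$ has quaternionic
dimension less than $r$, and that instantons of rank at most $n$
on an irreducible hyper-K\"ahler $4n$-manifold do not move. Both
bounds are sharp. They come from a constraint on the second Chern
class of holomorphic bundles. The same constraint gives a
topological bundle on an abelian fourfold which has algebraic
Chern classes and no holomorphic structure.

\section{Introduction}

Reduction is a principal source of manifolds with quaternionic
geometry. It was developed for hyper-K\"ahler structures in
\cite{HKLR}, for hypercomplex structures in \cite{Joyce}, and by
Grantcharov, Papadopoulos and Poon \cite{GPP} for the
HKT-structures of \cite{HP}. Compact examples are the hardest to
find; see \cite{BFGV} for a discussion of the strong HKT case.

One way to look for them is to reduce a space of connections by
its gauge group. On a K3 surface this gives compact hyper-K\"ahler
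manifolds of every dimension \cite{Mukai,OG1}, and on a Hopf
surface it gives strong HKT-manifolds \cite{MV}. Verbitsky showed
that instantons on a hyper-K\"ahler manifold of any dimension have
hyper-K\"ahler moduli spaces \cite{V1}. The hope of finding new
compact examples among these is a motive for the recent work on
modular bundles \cite{OG2,Bottini}.

In this paper we determine how large such a compact space can be.
Let $M$ be a compact HKT-manifold with Obata holonomy in
$\SL(m,\bH)$, and let $N$ be a compact reduced space of
$\PU(r)$-instantons on $M$. We show that
\[
\dim_{\bH}N\le m(r-1),\qquad\mbox{and}\qquad
\dim_{\bH}N\le r-1\quad\mbox{if }\pi_1(N)=0.
\]
The instanton charge does not enter. The second bound does not
depend on $M$ either, and it is attained for every $r$. For a full
moduli space on a K3 surface, the relation between rank and
compactness is familiar from Mukai's dimension formula. No such
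formula is available when $m>1$.

In the next section, we treat holomorphic bundles. If $\Delta$ is
the discriminant of a bundle of rank $r$ on any complex manifold,
and $v,w$ are holomorphic vector fields, then the class
$\Delta(v,w)\in H^2(\co)$ satisfies $\Delta(v,w)^r=0$. The
algebraic identity behind this is known. It is the classical
relation for the glueball superfield found by Cachazo, Douglas,
Seiberg and Witten \cite{CDSW}. What we add is its geometric use.

In the third section, we prove that $\PU(r)$-instantons with
$r\le n$ are isolated on a compact HKT-manifold with holonomy in
$\SL(n,\bH)$ and $h^{0,2}=1$. This covers all compact irreducible
hyper-K\"ahler manifolds. It is a quaternionic counterpart of the
factorization theorems for non-rigid flat bundles on projective
manifolds \cite{Zuo}. The bounds on compact reduced spaces are
proved in the fourth section.

The last section contains examples. Besides showing sharpness,
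they answer a question from algebraic geometry. On a smooth
projective surface or threefold, a topological bundle with
algebraic Chern classes has an algebraic structure \cite{Sch,BP}.
Asok, Fasel and Hopkins used a torsion obstruction to show that
this fails on an affine fourfold \cite{AFH}. We show that it fails
on a projective fourfold, for a reason visible in rational
cohomology. We know of no earlier projective example in this
dimension.

Our results do not bound the strong HKT moduli spaces which arise
when the holonomy of $M$ is not in $\SL(m,\bH)$. Nor do they decide
whether isolated irreducible instantons of rank $2\le r\le n$
exist on irreducible hyper-K\"ahler $4n$-manifolds. All manifolds
below are connected.

\section{A Constraint on the Second Chern Class}

\subsection{Matrices of One-Forms}

Let $A$ and $B$ be $r\times r$ matrices of one-forms. A {\it word}
is a wedge product of copies of $A$ and $B$, and its length is the
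number of factors. The following is the relation of \cite{CDSW}.
We include a short proof.

\begin{proposition}\label{identity}
Suppose that $\tr A=\tr B=0$, and put $S=\tr(B\wedge A)$. Then
$S^r$ is a linear combination, with universal coefficients, of
products of traces of words, and each of these products contains a
word of length at least three.
\end{proposition}
\bproof
Let $x_0,\dots,x_r$ be $r\times r$ matrices over a commutative
$\bC$-algebra. Since $\Lambda^{r+1}\bC^r=0$, the composition of
$x_0\otimes\dots\otimes x_r$ with the alternation operator
vanishes. Its trace gives the fundamental trace identity
\cite{Procesi}
\begin{equation}\label{frobenius}
\sum_{\pi}\mathrm{sign}(\pi)
\prod_{(i_1\dots i_k)}\tr(x_{i_1}\cdots x_{i_k})=0.
\end{equation}
Here $\pi$ runs over the permutations of $\{0,\dots,r\}$ and the
product is over the cycles of $\pi$.

Adjoin two anticommuting variables $\xi,\xi'$ to the exterior
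algebra, and take
\[
x_0=\xi B,\qquad x_1=\xi' A,\qquad x_2=\dots=x_r=B\wedge A.
\]
These matrices have even entries. Each term of (\ref{frobenius})
is $\pm\xi\xi'$ times a product of traces of words. If $\pi$ moves
one of $2,\dots,r$, then one of the words has length at least
three. The identity permutation contributes zero because
$\tr A=0$. The only other permutation is $(0\,1)$, and it
contributes $\xi\xi' S^r$.
\eproof

We shall use this when $A\wedge A$, $B\wedge B$ and
$A\wedge B+B\wedge A$ are exact. Modulo these three expressions
$A$ and $B$ generate an exterior algebra, so every word of length
at least three lies in the ideal which they generate.

\subsection{Holomorphic Bundles}\label{holomorphic}

Let $P$ be a holomorphic principal $\PGL(r,\bC)$-bundle on a
complex manifold $X$. Choose a reduction to $\PU(r)$ and let $R$
be the curvature of its Chern connection. Locally $R$ is a
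trace-free matrix of $(1,1)$-forms, defined up to conjugation. The
form $\tr(R\wedge R)$ is real, closed and of type $(2,2)$. If $P$
is the projectivization of a vector bundle, this form represents
$4\pi^2/r$ times the discriminant
\[
\Delta=2rc_2-(r-1)c_1^2 .
\]
For a vector $v$ of type $(1,0)$, put $A_v=\iota_vR$. Then
\begin{equation}\label{contraction}
\iota_w\iota_v\tr(R\wedge R)=2\tr(A_w\wedge A_v).
\end{equation}

\begin{theorem}\label{nilpotent}
Let $P$ be a holomorphic $\PGL(r,\bC)$-bundle on a complex manifold
$X$, and let $v,w$ be holomorphic vector fields on $X$. Then
\[
\big[\iota_w\iota_v\tr(R\wedge R)\big]^r=0
\quad\mbox{ in }H^{2r}(X,\co).
\]
\end{theorem}
\bproof
In a holomorphic frame the connection form $\gamma$ has type
$(1,0)$, and $R=\dbar\gamma$. Since $v$ is holomorphic,
$A_v=-\dbar(\gamma(v))$. Hence $\dbar A_v=0$. The $(0,1)$-form
\[
\iota_w\partial_\nabla A_v=\mathcal{L}_wA_v+[\gamma(w),A_v]
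\]
is globally defined. As $\mathcal{L}_w$ commutes with $\dbar$,
\[
\dbar(\iota_w\partial_\nabla A_v)=-A_w\wedge A_v-A_v\wedge A_w.
\]
Applying this to the pairs $(v,v)$, $(w,w)$ and $(v,w)$, we see
that every word of length at least three in $A_v$ and $A_w$ is
$\dbar$-exact. All words are $\dbar$-closed. By Proposition
\ref{identity}, $\big(\tr(A_w\wedge A_v)\big)^r$ is $\dbar$-exact,
and the theorem follows from (\ref{contraction}).
\eproof

\section{Deformations of Instantons}\label{deformations}

In this section $(M,I_1,I_2,I_3,g)$ is a compact HKT-manifold of
dimension $4n$ whose Obata connection has holonomy in
$\SL(n,\bH)$. By \cite{V3}, the last condition holds whenever
$(M,I_1)$ has trivial canonical bundle. Types of forms refer to
$I_1$.

\subsection{Two Differentials}

We recall the part of the formalism of \cite{V2} which we need.
Let $F_a=g(I_a\cdot,\cdot)$ and $\Omega=F_2-iF_3$. The HKT
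condition says that this $(0,2)$-form is $\dbar$-closed \cite{GP}.

On $T^{0,1}M$ define $jX=I_2\overline X$. This map is antilinear
and $j^2=-1$. For a $(0,q)$-form with scalar or matrix values, put
\[
(\sigma\alpha)(X_1,\dots,X_q)=\alpha(jX_1,\dots,jX_q)^*,
\]
where the star is the conjugate transpose. A scalar $(0,2)$-form
$\psi$ is {\it real} if $\sigma\psi=\psi$, or equivalently if
$\psi(X,jX)$ is real for all $X$. It is {\it semipositive} if
$\psi(X,jX)\ge0$. Real forms correspond to quaternion-Hermitian
forms, with $\Omega$ corresponding to $g$. Thus a real form has
eigenvalues $\lambda_1,\dots,\lambda_n$, and
\begin{equation}\label{eigen}
\binom{n}{k}\psi^k\wedge\Omega^{n-k}=e_k(\lambda)\,\Omega^n,
\end{equation}
where $e_k$ is the elementary symmetric function. If $e_1=0$, then
$2e_2=-\sum\lambda_i^2$. Applying this to real and imaginary parts,
we find for $n\ge2$ and any scalar $(0,2)$-form $\psi$ that
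\begin{equation}\label{HR}
\psi\wedge\Omega^{n-1}=0\quad\Longrightarrow\quad
\sigma\psi\wedge\psi\wedge\Omega^{n-2}=-\kappa_n|\psi|^2\,\Omega^n,
\end{equation}
with a constant $\kappa_n>0$.

For a two-form $\varphi$, define a triple
$\varphi^+=(\varphi_{11},\varphi_{12},\varphi_{22})$ of
$(0,2)$-forms by
\[
\varphi(X+\zeta I_2X,\,Y+\zeta I_2Y)
=(\varphi_{11}+\zeta\varphi_{12}+\zeta^2\varphi_{22})(X,Y),
\qquad X,Y\in T^{0,1}M.
\]
As $\zeta$ varies, the vectors $X+\zeta I_2X$ form the
$(0,1)$-spaces of the induced complex structures. So $\varphi^+=0$
exactly when $\varphi$ has type $(1,1)$ for all of them.

\begin{definition}
A connection $\nabla$ on a principal $\PU(r)$-bundle is an
instanton of rank $r$ if its curvature satisfies $R^+=0$. It is
isolated if all instantons sufficiently close to it in the
$C^\infty$ topology are gauge equivalent to it.
\end{definition}

Fix an instanton and couple it to the Obata connection. Let
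$\{e_k\}$ be a frame of $T^{0,1}M$ with dual frame $\{e^k\}$. On
$(0,q)$-forms with values in the associated bundle of matrix
algebras, define the derivations
\[
D_1=\sum_k e^k\wedge\nabla_{e_k},\qquad
D_2=\sum_k e^k\wedge\nabla_{I_2e_k}.
\]
We use the same symbols on scalar forms. Since the Obata
connection is torsion-free, $D_1=\dbar$. Since $j$ is parallel and
$\nabla$ is unitary,
\begin{equation}\label{sigma}
\sigma D_1=D_2\sigma,\qquad \sigma D_2=-D_1\sigma.
\end{equation}
In particular $D_1^2=D_2^2=0$ and $D_1\Omega=D_2\Omega=0$.

The holonomy assumption provides a parallel $(2n,0)$-form $\Theta$
with $\Omega^n\wedge\Theta>0$. For a $(0,2n)$-form write
$\int\alpha=\int_M\alpha\wedge\Theta$. The form $\Theta$ is closed,
and $\int\sigma\alpha=\overline{\int\alpha}$. Therefore
\begin{equation}\label{stokes}
\int D_1\beta=\int D_2\beta=0
\end{equation}
for every scalar $(0,2n-1)$-form $\beta$.

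\subsection{Infinitesimal Deformations}

Let $a$ be a one-form with values in the adjoint
$\mathfrak{su}(r)$-bundle. Define $(0,1)$-forms by $A(X)=a(X)$ and
$B(X)=a(I_2X)$. Then $B=-\sigma A$, and
\begin{align}
(d_\nabla a)^+&=(D_1A,\ D_1B+D_2A,\ D_2B),\label{linear}\\
(a\wedge a)^+&=(A\wedge A,\ A\wedge B+B\wedge A,\ B\wedge B).
\label{quadratic}
\end{align}
The inner product
\[
\langle a,a'\rangle=
\mathrm{Re}\int\tr(\sigma A\wedge A')\wedge\Omega^{n-1}
\]
is the $L^2$-product of a metric $\hat g$ conformal to $g$. We take
adjoints with respect to $\hat g$.

Let $\hat F_b$, $b=1,2,3$, be the K\"ahler forms of $\hat g$. For a
two-form $\varphi$, each $\varphi\wedge\hat F_b^{2n-1}$ is a
constant linear combination of the three forms
$\varphi_{ik}\wedge\Omega^{n-1}\wedge\Theta$. By (\ref{stokes}) and
the scalar version of (\ref{linear}), its integral vanishes when
$\varphi$ is exact. Hence
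\begin{equation}\label{balanced}
d\hat F_b^{2n-1}=0,\qquad b=1,2,3.
\end{equation}
We let $I_b$ act on one-forms by $(I_ba)(I_bX)=a(X)$.

\begin{proposition}\label{tangent}
The equations $(d_\nabla a)^+=0$ and $d_\nabla^*a=0$ hold if and
only if $D_1A=D_2A=0$. In that case $D_1B=D_2B=0$ as well. The
space of solutions is invariant under $I_1,I_2,I_3$.
\end{proposition}
\bproof
Assume that $(d_\nabla a)^+=0$ and put $\phi=D_2A=-D_1B$. By
(\ref{sigma}), $\sigma\phi=-\phi$. So
$\phi\wedge\Omega^{n-1}=f\,\Omega^n$, where $f$ is skew-Hermitian
and trace-free. For a section $u$ of the adjoint bundle,
(\ref{stokes}) gives
\[
\langle a,d_\nabla u\rangle
=\mathrm{Re}\int\tr\big((D_1\sigma A)\,u\big)\wedge\Omega^{n-1}
=\int\tr(fu)\,\Omega^n.
\]
Thus $d_\nabla^*a=0$ is equivalent to $\phi\wedge\Omega^{n-1}=0$.
When $n=1$ this says that $\phi=0$. When $n\ge2$, the form
$\tr(\phi\wedge\phi)$ is $D_2$-exact, and therefore
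\[
0=\int\tr(\phi\wedge\phi)\wedge\Omega^{n-2}
=-\int\sum_{i,k}\sigma(\phi_{ik})\wedge\phi_{ik}\wedge\Omega^{n-2}.
\]
By (\ref{HR}), the gauge condition again forces $\phi=0$.

Conversely, if $D_1A=D_2A=0$, then $D_1B=D_2B=0$ by (\ref{sigma}),
and both equations follow. Finally, $I_1$ and $I_2$ send $A$ to
$iA$ and $\sigma A$. These operations preserve the equations
$D_1A=D_2A=0$.
\eproof

\subsection{Rigidity}

\begin{theorem}\label{rigidity}
Let $M$ be a compact HKT-manifold of dimension $4n$ with Obata
holonomy in $\SL(n,\bH)$. If $M$ carries a non-isolated instanton
of rank $r\le n$, then there is a non-zero $\dbar$-closed
semipositive $(0,2)$-form $\Xi$ on $M$ with $\Xi^r=0$.

Consequently, if $h^{0,2}(M,I_1)=1$, every instanton of rank at
most $n$ is isolated. This is the case for hyper-K\"ahler
manifolds with holonomy $\mathrm{Sp}(n)$.
\end{theorem}
\bproof
Let $\nabla+b_k$ be instantons which converge to $\nabla$ and are
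not gauge equivalent to it. Fix a large Sobolev index $s$. By the
slice theorem, we may assume that $d_\nabla^*b_k=0$ and $b_k\to0$
in $H^s$. The instanton equation is
\[
(d_\nabla b_k)^+=-(b_k\wedge b_k)^+ .
\]
The operator $a\mapsto((d_\nabla a)^+,d_\nabla^*a)$ has injective
symbol. Indeed, if $(\xi\wedge a)^+=0$ for a real covector
$\xi\ne0$, then $a$ lies in the span of $\xi,I_1\xi$ and in that of
$\xi,I_2\xi$. So it is a multiple of $\xi$, and the gauge condition
makes it zero.

The elliptic estimate, with the quadratic term absorbed, now gives
$\|b_k\|_{H^s}\le C\epsilon_k$, where
$\epsilon_k=\|b_k\|_{L^2}>0$. A subsequence of
$a_k=b_k/\epsilon_k$ converges in $H^{s-1}$ to a smooth non-zero
solution $a$ of the equations in Proposition \ref{tangent}.

The forms $c_k=-a_k/\epsilon_k$ satisfy $d_\nabla^*c_k=0$ and
$(d_\nabla c_k)^+=(a_k\wedge a_k)^+$. An operator with injective
symbol on a compact manifold has closed range. Using also elliptic
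regularity, we obtain a smooth $c$ with
\[
(a\wedge a)^+=(d_\nabla c)^+ .
\]
By (\ref{linear}) and (\ref{quadratic}), the forms $A\wedge A$,
$B\wedge B$ and $A\wedge B+B\wedge A$ lie in $\im D_1+\im D_2$.
This space is stable under multiplication by forms which are
closed for both differentials, and $A$ and $B$ are such forms.
Hence it contains every word of length at least three.

Put $\Xi=\tr(\sigma A\wedge A)=-\tr(B\wedge A)$. This form is
$\dbar$-closed. It is semipositive and non-zero, because
\begin{equation}\label{positive}
\Xi(X,jX)=|A(X)|^2+|A(jX)|^2 .
\end{equation}
By Proposition \ref{identity}, $\Xi^r\in\im D_1+\im D_2$. So
(\ref{stokes}) yields
\[
\int\Xi^r\wedge\Omega^{n-r}=0.
\]
By (\ref{eigen}), the integrand is non-negative. It follows that at
each point at most $r-1$ eigenvalues of $\Xi$ are non-zero, that
is, $\Xi^r=0$.

The class of $\Omega$ is non-zero since $\int\Omega^n>0$. If
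$h^{0,2}=1$, then $[\Xi]=t[\Omega]$, and $t>0$ since
$\int\Xi\wedge\Omega^{n-1}>0$. This gives
$\int\Xi^r\wedge\Omega^{n-r}=t^r\int\Omega^n>0$, a contradiction.
\eproof

\section{Compact Reduced Spaces}

A family of bundles on $M$ with parameter space $N$ is also a
family of bundles on $N$ with parameter space $M$. We apply Theorem
\ref{nilpotent} from this second point of view, beginning with the
holomorphic case.

\subsection{Holomorphic Families}

Let $M$ be a compact complex manifold, $N$ a compact
hyper-K\"ahler manifold of real dimension $4n$, and $P$ a
holomorphic $\PGL(r,\bC)$-bundle on $M\times N$. By Bochner's
theorem, the harmonic $(0,2)$-forms on $N$ are the parallel ones.
Choose a basis $\{\Omega_i\}$ of them. For $v,w\in T^{1,0}_pM$, let
\[
\eta(v,w)=\sum_i\varphi_i(v,w)\,\Omega_i
\]
be the harmonic part of the restriction of
$\iota_w\iota_v\tr(R\wedge R)$ to $\{p\}\times N$.

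Each $\varphi_i$ is the integral over $N$ of the product of
$\tr(R\wedge R)$ with a parallel $(2n,2n-2)$-form. So it is a
closed $(2,0)$-form on $M$, and in particular it is holomorphic.

Extend $v,w$ to holomorphic vector fields on a neighbourhood $U$
of $p$. Apply Theorem \ref{nilpotent} on $U\times N$ and restrict
to $\{p\}\times N$. Since a parallel $\dbar$-exact form vanishes,
\begin{equation}\label{eta}
\eta(v,w)^r=0.
\end{equation}

A closed form $\Psi$ on $M$ of degree $\dim_{\mathbb R}M-2$ defines
a closed two-form on $N$,
\[
\omega_\Psi=\int_M\tr(R\wedge R)\wedge\Psi .
\]
The harmonic part of $\omega_\Psi^{0,2}$ is
\begin{equation}\label{average}
\int_M\eta\wedge\Psi
=\sum_i\Big(\int_M\varphi_i\wedge\Psi\Big)\Omega_i .
\end{equation}
Mukai's symplectic form and its conjugate arise in this way
\cite[Chapter 10]{HL}.

\begin{theorem}\label{holbound}
Suppose that $N$ is simply connected and that the form
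(\ref{average}) is non-degenerate for some $\Psi$. Then
$n\le r-1$.
\end{theorem}
\bproof
The manifold $N$ is a product of irreducible hyper-K\"ahler
manifolds, and we may take for $\Omega_i$ the conjugates of the
holomorphic symplectic forms of the factors \cite{Beauville}. A
combination of the $\Omega_i$ is non-degenerate exactly when all
its coefficients are non-zero. By hypothesis, therefore, no
$\varphi_i$ vanishes identically.

As the $\varphi_i$ are holomorphic and $M$ is connected, there are
$p,v,w$ with $\varphi_i(v,w)\neq0$ for all $i$. Then
$\eta(v,w)^n\ne0$, and (\ref{eta}) gives $n<r$.
\eproof

\subsection{Families of Instantons}

Now let $M$ be as in Section \ref{deformations}, with dimension
$4m$. The space of connections on a $\PU(r)$-bundle is a flat
hyper-K\"ahler space. By (\ref{balanced}), the gauge group acts
with moment map $\nu_b=R\wedge\hat F_b^{2m-1}$, $b=1,2,3$.
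Instantons lie in $\nu^{-1}(0)$. For $m>1$ the full quotient has
infinite dimension, and the instantons form a finite-dimensional
part of it.

An instanton is {\it irreducible} if its adjoint bundle has no
non-zero parallel section. Consider a smooth family of irreducible
instantons with parameter space $N$, given by a $\PU(r)$-bundle on
$M\times N$ with a connection along $M$. The derivative in a
direction $Y\in T_yN$ is defined modulo $\im d_\nabla$. Let $a_Y$
be its representative with $d_\nabla^*a_Y=0$.

\begin{definition}
We call $N$ a reduced space of instantons if, for every $y\in N$,
the map $Y\mapsto a_Y$ is injective on $T_yN$ and its image is
invariant under $I_1,I_2,I_3$.
\end{definition}

By Proposition \ref{tangent}, any component of the moduli space of
irreducible instantons with unobstructed deformations is a reduced
space. So is any hypercomplex submanifold of it.

\begin{theorem}\label{bound}
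Let $M$ be a compact HKT-manifold of dimension $4m$ with Obata
holonomy in $\SL(m,\bH)$, and let $N$ be a compact reduced space of
instantons of rank $r$ on $M$. Then $N$ is hyper-K\"ahler and
$\dim_{\bH}N\le m(r-1)$. If $N$ is simply connected, then
$\dim_{\bH}N\le r-1$.
\end{theorem}
\bproof
Give $N$ the $L^2$-metric, and define $I_b$ on $TN$ by
$a_{I_bY}=I_ba_Y$. We use the universal connection of Atiyah and
Singer \cite{AS}. By irreducibility, the connection along $M$ has a
unique extension to $M\times N$ with $R(Y,X)=a_Y(X)$ for $Y\in TN$
and $X\in TM$. This part of the curvature satisfies
$R(I_bY,I_bX)=R(Y,X)$.

For commuting vector fields $Y,Y'$ on $N$, the Bianchi identity
gives
\[
d_\nabla\big(R(Y,Y')\big)=\nabla_{Y'}a_Y-\nabla_Ya_{Y'}
\]
along $M$. Differentiating the gauge condition, we get
$d_\nabla^*\nabla_Ya_{Y'}=\sum_k[a_Y(X_k),a_{Y'}(X_k)]$, where
$\{X_k\}$ is a $\hat g$-orthonormal frame. Hence
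\[
d_\nabla^*d_\nabla\big(R(Y,Y')\big)
=-2\sum_k[a_Y(X_k),a_{Y'}(X_k)].
\]
The right side does not change when $Y,Y'$ are replaced by
$I_bY,I_bY'$. By irreducibility, neither does $R(Y,Y')$. So the
whole curvature is invariant under each $I_b$.

Since $R\wedge\hat F_b^{2m-1}=0$ along $M$, the K\"ahler forms of
$N$ are, up to a common constant, the forms $\omega_\Psi$ with
$\Psi=\hat F_b^{2m-1}$. They are closed by (\ref{balanced}), and
this implies that the $I_b$ are integrable \cite[Lemma
6.8]{Hitchin}. Thus $N$ is hyper-K\"ahler and the bundle on
$M\times N$ is holomorphic for $I_1$. Moreover, for
$\Psi=\hat F_2^{2m-1}$ the form (\ref{average}) is a non-zero
multiple of the $(0,2)$-form $\Omega_N$ of the metric on $N$. If
$N$ is simply connected, Theorem \ref{holbound} gives the stated
bound.

For the general bound, take $v\in T^{1,0}_pM$. The invariance of
$R$ under $I_2$ gives $A_{I_2\overline v}=\sigma A_v$ on
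$\{p\}\times N$. By (\ref{contraction}) and (\ref{positive}), the
form $\eta_v=\eta(v,I_2\overline v)$ is the $L^2$-projection of a
semipositive form onto the parallel forms. It is therefore real.
Its positive and negative parts $\eta_v^{\pm}$ are parallel and
semipositive, so
\[
0\le\langle\eta_v,\eta_v^-\rangle=-\|\eta_v^-\|^2 .
\]
Hence $\eta_v$ is semipositive. By (\ref{eta}), it has at most
$r-1$ non-zero eigenvalues.

Suppose that $\dim_{\bH}N>m(r-1)$. Choose $v_1,\dots,v_m$ such that
the vectors $v_l,I_2\overline v_l$ form a basis of $T^{1,0}_pM$. At
a point $y\in N$ there is a non-zero $Y\in T_y^{0,1}N$ in the
kernel of all the $\eta_{v_l}$. Consider the holomorphic two-form
\[
\varphi(v,w)=\eta(v,w)(Y,jY)
\]
on $M$. It satisfies $\varphi(v,I_2\overline v)\ge0$ for all $v$,
with equality for $v_1,\dots,v_m$. So it vanishes at $p$.

The reality of $\varphi(v,I_2\overline v)$ means that
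$\overline\varphi=\varphi(I_2\cdot,I_2\cdot)$. Since $\varphi$ is
holomorphic, its Obata derivative in $(0,1)$-directions vanishes.
Conjugating, and using that $I_2$ is parallel, we see that its
derivative in $(1,0)$-directions vanishes too. So $\varphi$ is
parallel, and hence zero. Now (\ref{average}) gives
$\Omega_N(Y,jY)=0$, which is false.
\eproof

\noindent{\bf Remark:} Bottini \cite{Bottini} found stable bundles
of rank five on hyper-K\"ahler fourfolds whose moduli component is
birational to a hyper-K\"ahler manifold of complex dimension ten.
By Theorem \ref{bound}, a compact simply connected reduced space of
that dimension requires rank at least six.

\section{Examples}

\subsection{K3 Surfaces and Sharpness}

Fix $r\ge2$, and let $M$ be a K3 surface whose Picard group is
generated by an ample class $H$ with $H^2=4r-4$. Let $N$ be the
moduli space of stable sheaves with Mukai vector $(r,H,1)$. This
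vector has square $2r-4$. By \cite{Mukai,OG1}, $N$ is a compact
simply connected irreducible hyper-K\"ahler manifold of complex
dimension $2r-2$.

Since $H$ generates the Picard group, the sheaves in $N$ are slope
stable. They are also locally free. Otherwise the double dual of
one of them would be a stable bundle with Mukai vector $(r,H,1+l)$,
$l\ge1$. Its square is $2r-4-2rl\le-4$, whereas the Mukai vector
of a stable sheaf has square at least $-2$.

By Donaldson's theorem \cite{Donaldson}, $N$ is a reduced space of
$\PU(r)$-instantons for the Ricci-flat metric in the class $H$. It
has $\dim_{\bH}N=r-1$, so it attains the bounds of Theorem
\ref{bound}.

Now restrict the universal connection to the slices
$\{p\}\times N$. These are instantons of rank $n+1$ on $N$, where
$n=\dim_{\bH}N$. As $\eta\neq0$, there are $p$ and $v$ for which
$A_v$ is not $\dbar$-exact on $\{p\}\times N$. But $A_v$ is the
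$(0,1)$-part of the derivative of this family in the direction
$v+\overline v$. That derivative is therefore not tangent to the
gauge orbit, and the instanton at $p$ is not isolated. So the rank
bound in Theorem \ref{rigidity} is sharp for every $n$.

\subsection{Bundles without Holomorphic Structure}

On a torus there are global holomorphic vector fields, and Theorem
\ref{nilpotent} restricts the Chern classes of a single bundle. We
apply it to the flat hyper-K\"ahler torus $X=E^{2r}$, where
$E=\bC/\bZ[i]$.

\begin{theorem}
For every $r\ge2$ there is a topological complex vector bundle $V$
of rank two on the abelian variety $E^{2r}$ with the following
properties.
\begin{enumerate}
\item[(i)] In topological K-theory, $V$ is a difference of
algebraic bundles. In particular, its Chern classes are classes of
algebraic cycles.
\item[(ii)] For $0\le k\le r-2$, the bundle $V\oplus\bC^k$ has no
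holomorphic structure.
\end{enumerate}
\end{theorem}
\bproof
Put
\[
s=\sum_{l=1}^rdz_{2l-1}\wedge dz_{2l},\qquad
u=s\wedge\overline s=(\mathrm{Re}\,s)^2+(\mathrm{Im}\,s)^2 .
\]
The class of $u$ is integral and of type $(2,2)$. Multiplication by
an integer $q$ on $X$ acts on $H^i(X,G)$ as multiplication by
$q^i$, for any coefficient group $G$.

We first realize a multiple of $u$ as a second Chern class. The
groups $\pi_i(B\SU(2))=\pi_{i-1}(S^3)$ are finite for $i\ge5$. So
the successive obstructions to lifting $u:X\to K(\bZ,4)$ to
$B\SU(2)$ lie in cohomology groups with finite coefficients. Each
one is killed by composing with a suitable multiplication map, and
there are finitely many of them. We obtain an $\SU(2)$-bundle $V$
with $c_2(V)=tu$ for a positive integer $t$.

The space $H^{1,1}(X)$ is spanned by integral classes, and it
generates the algebra $\bigoplus_pH^{p,p}(X)$. Hence every rational
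$(p,p)$-class is a rational combination of Chern characters of
algebraic line bundles. Each $\ch_p(V)$ is either zero or a
rational multiple of a power of $u$. So a positive multiple of it
lies in the group generated by the Chern characters of algebraic
bundles.

Pulling back by multiplication by $q$ multiplies $\ch_p(V)$ by
$q^{2p}$. After one more such pull-back, $\ch(V)$ itself lies in
that group. The K-theory of a torus has no torsion, so the Chern
character is injective. This proves (i).

If $V\oplus\bC^k$ had a holomorphic structure, so would
$V\oplus\bC^{r-2}$. The latter has rank $r$, and its discriminant
is a non-zero multiple of $u$. Since $X$ is K\"ahler, the Dolbeault
class of $\tr(R\wedge R)$ would be a non-zero multiple of $u$ too.
For $v=\partial/\partial z_1$ and $w=\partial/\partial z_2$ we have
$\iota_w\iota_vu=\overline s$. But
\[
\overline s^{\,r}
=r!\,d\overline z_1\wedge\dots\wedge d\overline z_{2r}
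\]
is non-zero in $H^{2r}(X,\co)$, contrary to Theorem
\ref{nilpotent}.
\eproof

For $r=2$ this is a bundle on a smooth projective fourfold which
has algebraic Chern classes and is not algebraizable. By
\cite{Sch,BP}, four is the smallest dimension in which this can
happen.

\begin{thebibliography}{99}

\bibitem{AFH} A. Asok, J. Fasel \& M. J. Hopkins. {\em Obstructions
to algebraizing topological vector bundles}, Forum Math. Sigma
{\bf 7} (2019) e6.

\bibitem{AS} M. F. Atiyah \& I. M. Singer. {\em Dirac operators
coupled to vector potentials}, Proc. Nat. Acad. Sci. USA {\bf 81}
(1984) 2597--2600.

\bibitem{BP} C. B\u anic\u a \& M. Putinar. {\em On complex vector
bundles on projective threefolds}, Invent. Math. {\bf 88} (1987)
427--438.

\bibitem{Beauville} A. Beauville. {\em Vari\'et\'es k\"ahleriennes
dont la premi\`ere classe de Chern est nulle}, J. Differential
Geom. {\bf 18} (1983) 755--782.

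\bibitem{Bottini} A. Bottini. {\em Towards a modular construction
of OG10}, Compos. Math. {\bf 160} (2024).

\bibitem{BFGV} B. Brienza, A. Fino, G. Grantcharov \& M. Verbitsky.
{\em On the structure of compact strong HKT manifolds}, Commun.
Math. Phys. {\bf 407} (2026); arXiv:2505.06058.

\bibitem{CDSW} F. Cachazo, M. R. Douglas, N. Seiberg \& E. Witten.
{\em Chiral rings and anomalies in supersymmetric gauge theory},
JHEP {\bf 12} (2002) 071.

\bibitem{Donaldson} S. K. Donaldson. {\em Anti self-dual Yang-Mills
connections over complex algebraic surfaces and stable vector
bundles}, Proc. London Math. Soc. {\bf 50} (1985) 1--26.

\bibitem{GPP} G. Grantcharov, G. Papadopoulos \& Y. S. Poon. {\em
Reduction of HKT-structures}, J. Math. Phys. {\bf 43} (2002)
3766--3782.

\bibitem{GP} G. Grantcharov \& Y. S. Poon. {\em Geometry of
hyper-K\"ahler connections with torsion}, Commun. Math. Phys. {\bf
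213} (2000) 19--37.

\bibitem{Hitchin} N. J. Hitchin. {\em The self-duality equations on
a Riemann surface}, Proc. London Math. Soc. {\bf 55} (1987)
59--126.

\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om \& M.
Ro\v cek. {\em Hyper-K\"ahler metrics and supersymmetry}, Commun.
Math. Phys. {\bf 108} (1987) 535--589.

\bibitem{HP} P. S. Howe \& G. Papadopoulos. {\em Twistor spaces for
HKT manifolds}, Phys. Lett. {\bf B379} (1996) 80--86.

\bibitem{HL} D. Huybrechts \& M. Lehn. {\em The Geometry of Moduli
Spaces of Sheaves}, 2nd ed., Cambridge University Press, Cambridge
2010.

\bibitem{Joyce} D. Joyce. {\em The hypercomplex quotient and the
quaternionic quotient}, Math. Ann. {\bf 290} (1991) 323--340.

\bibitem{MV} R. Moraru \& M. Verbitsky. {\em Stable bundles on
hypercomplex surfaces}, Cent. Eur. J. Math. {\bf 8} (2010)
327--337.

\bibitem{Mukai} S. Mukai. {\em On the moduli space of bundles on K3
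surfaces I}, in Vector Bundles on Algebraic Varieties (Bombay
1984), Oxford University Press 1987, 341--413.

\bibitem{OG1} K. O'Grady. {\em The weight-two Hodge structure of
moduli spaces of sheaves on a K3 surface}, J. Algebraic Geom. {\bf
6} (1997) 599--644.

\bibitem{OG2} K. O'Grady. {\em Modular sheaves on hyperk\"ahler
varieties}, Algebr. Geom. {\bf 9} (2022) 1--38.

\bibitem{Procesi} C. Procesi. {\em The invariant theory of
$n\times n$ matrices}, Adv. Math. {\bf 19} (1976) 306--381.

\bibitem{Sch} R. L. E. Schwarzenberger. {\em Vector bundles on
algebraic surfaces}, Proc. London Math. Soc. {\bf 11} (1961)
601--622.

\bibitem{V1} M. Verbitsky. {\em Hyperholomorphic bundles over a
hyperk\"ahler manifold}, J. Algebraic Geom. {\bf 5} (1996)
633--669.

\bibitem{V2} M. Verbitsky. {\em Hyperk\"ahler manifolds with
torsion, supersymmetry and Hodge theory}, Asian J. Math. {\bf 6}
(2002) 679--712.

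\bibitem{V3} M. Verbitsky. {\em Hypercomplex manifolds with trivial
canonical bundle and their holonomy}, Amer. Math. Soc. Transl. (2)
{\bf 221} (2007) 203--211.

\bibitem{Zuo} K. Zuo. {\em Factorizations of nonrigid Zariski dense
representations of $\pi_1$ of projective algebraic manifolds},
Invent. Math. {\bf 118} (1994) 37--46.

\end{thebibliography}
\end{document}
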